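\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\card}{Card}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{\bf Minimal subshifts of topological rank $K$ have at most $B_K-1$ non-periodic subshift factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Let $B_K$ be the number of partitions of a set with $K$ elements. We prove that a minimal subshift of topological rank at most $K$, or whose complexity satisfies $\liminf p(n)/n<K$, has at most $B_K-1$ non-periodic subshift factors. This bound is attained for every $K\geq 2$. For linearly recurrent subshifts with constant $K$, we show that the largest possible number of factors is exponential in $K$. The proofs use the rank of the locally constant functions as a module over Laurent polynomials, and they also apply to some subshifts of infinite topological rank.

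\section{Introduction.}

Durand \cite{Du} proved that a linearly recurrent (LR) subshift has finitely many non-periodic subshift factors up to isomorphism. If the constant of linear recurrence is $K$, his proof bounds their number by $\exp(O(K^5\log K))$. Espinoza \cite{Es} extended the theorem to minimal subshifts of finite topological rank, with the bound $(3K)^{32K}$ in rank $K$. This class contains all minimal subshifts whose complexity $p_X$ satisfies $\liminf p_X(n)/n<\infty$ \cite{DDMP2}. An LR subshift with constant $K$ has topological rank $O(K^3)$, so Espinoza's bound gives $\exp(O(K^3\log K))$ in Durand's setting.

How many factors can there really be? Our main result gives the exact answer, both for the topological rank and for the complexity. Let $B_K$ be the $K$-th Bell number, so that $B_K-1=1,4,14,51,\dots$ for $K=2,3,4,5,\dots$. Let $\F(X)$ be the set of factor maps from $(X,T)$ onto non-periodic subshifts, two maps being regarded as equal when they identify the same pairs of points. Its cardinality bounds the number of non-periodic subshift factors up to isomorphism.

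\begin{theo}\label{main}
Let $K\geq 2$ be an integer and $(X,T)$ be a minimal subshift. If its topological rank is at most $K$, or if $\liminf p_X(n)/n<K$, then
$$\card\F(X)\leq B_K-1 .$$
For every $K\geq2$, some substitution subshift satisfies both hypotheses and has exactly $B_K-1$ non-periodic subshift factors up to isomorphism.
\end{theo}

In terms of the constant of linear recurrence the growth is slower. We find its order, but we do not determine the best base of the exponential.

\begin{theo}\label{mainlr}
If $(X,T)$ is LR with constant $K$ then $\card\F(X)\leq 40^K$. For every $K\geq 8$, some LR subshift with constant $K$ has at least $2^{K/8}/(8K)$ non-periodic subshift factors up to isomorphism.
\end{theo}

The upper bound in Theorem \ref{main} comes from a more general statement. For a field $\FF$, the shift makes the locally constant functions $X\to\FF$ into a module over $\FF[z,z^{-1}]$. We call its rank the {\it module rank} of $X$.

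\begin{theo}\label{general}
Let $(X,T)$ be a non-periodic minimal subshift. If its module rank over some field is a finite number $r$, then $\card\F(X)\leq B_{r+1}-1$.
\end{theo}

Several ideas below come from earlier work. Espinoza \cite{Es} already treats separately the factor maps that collapse an asymptotic pair and the distal ones, and counts the latter by means of asymptotic pairs and a lemma of Durand (Lemma \ref{durand} below). Lemma \ref{rigid} adapts the argument used for automorphisms in \cite{DDMP1}. Linear algebra over polynomials was applied to word equations by Saarela \cite{Sa} and to low complexity configurations by Kari and Szabados \cite{KS}. Burguet and Shi \cite{BS} study a related invariant, the number of continuous functions whose translates span a dense subspace.

Section \ref{background} fixes the definitions. In Section \ref{rank} we show that the module rank controls the asymptotic pairs and decreases along every non-injective factor map. Section \ref{bell} proves Theorem \ref{general} by counting colourings of asymptotic pairs. In Section \ref{lr} an entropy inequality gives the upper bound of Theorem \ref{mainlr}. The last section contains the examples for both lower bounds. There we also show that the hypothesis of Theorem \ref{general} is strictly weaker than finite topological rank, and that no superlinear bound on the complexity implies finiteness.

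\section{Definitions and background.}\label{background}

\subsection{Subshifts and factors.}

A {\it subshift} is a non-empty closed subset $X$ of $A^{\ZZ}$, with $A$ finite, which is invariant under the shift $T$ given by $(Tx)_n=x_{n+1}$. All subshifts in this paper are minimal. Such a subshift is {\it non-periodic} if it is infinite, and then it has no periodic point. We write $p_X(n)$ for the number of words of length $n$ occurring in $X$. We write $[w.v]$ for the set of $x\in X$ with $x_{[-|w|,|v|)}=wv$, and $[v]$ when $w$ is empty. A uniformly recurrent one-sided sequence {\it generates} the minimal subshift having the same words.

A {\it factor map} $\pi:X\to Y$ is a continuous onto map commuting with $T$. Between subshifts it has a {\it radius} $R$, that is, $(\pi x)_0$ depends only on $x_{[-R,R]}$. We fix one representative of each element of $\F(X)$, and we often name it by its target. If $X$ is periodic then $\F(X)$ is empty, so {\it from now on all subshifts are non-periodic}.

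\begin{lemme}[{\cite[Lemma 21]{Du}}]\label{durand}
Let $\pi_1,\pi_2\in\F(X)$, where $\pi_1$ has fibres of bounded cardinality. If $\pi_1u=\pi_1u'$ and $\pi_2u=T^m\pi_2u'$ for some $u,u'\in X$, then $m=0$.
\end{lemme}

\subsection{Linear recurrence and topological rank.}

The subshift $X$ is {\it LR with constant} $K$, a positive integer, if successive occurrences of any word $u$ are at distance at most $K|u|$. Then $K|u|$ translates of $[u]$ cover $X$. Hence, for every invariant probability measure $\mu$ and every word $u$ of $X$,
\begin{equation}\label{freq}
\mu([u])\geq\frac1{K|u|},\qquad\hbox{and therefore}\qquad p_X(n)\leq Kn .
\end{equation}
Moreover every element of $\F(X)$ has finite fibres \cite[Theorem 20]{Du}.

A {\it partition into $d$ towers} is a clopen partition $\{T^jU_i\,;\,1\leq i\leq d,\ 0\leq j<l_i\}$ of $X$. Its {\it base} $\bigcup_iU_i$ is equal to $\bigcup_iT^{l_i}U_i$. We call {\it Kakutani--Rohlin sequence} a sequence of finer and finer such partitions which generates the topology and whose bases decrease to a point. The {\it topological rank} is at most $K$ if there is such a sequence with at most $K$ towers at each level. We will use two known facts.

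\begin{itemize}
\item For any Kakutani--Rohlin sequence, with $d_n$ towers at level $n$, the dimension group of $X$ is the direct limit of the groups $\ZZ^{d_n}$ under the incidence matrices \cite{HPS}. So the rank of this group is at most the topological rank.
\item Suppose that $X$ is generated by a primitive substitution on $K$ letters whose images all have the same first letter and all have the same last letter. Then $X$ is LR and has topological rank at most $K$ \cite{DHS}.
\end{itemize}

\subsection{Asymptotic classes.}

Two points are {\it asymptotic}, written $x\sim x'$, if $x_n=x'_n$ for all sufficiently negative $n$. In that case $T^{-n}x$ and $T^{-n}x'$ have the same limit along any subsequence where one of them converges. Factor maps preserve $\sim$. A {\it class} will always mean a class of this equivalence relation. A class with at least two points is {\it singular}, and so are its points.

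The shift permutes the classes, and
\begin{equation}\label{free}
T^mC\neq C\quad\hbox{for every class $C$ and every $m\neq0$,}
\end{equation}
since otherwise $X$ would contain a periodic point. There is at least one singular class. Indeed, $X$ has words of every length with two right extensions, and one passes to the limit.

Let $k(X)$ be the number of orbits of singular classes. Choose {\it representatives} $C_1,\dots,C_{k(X)}$ of these orbits and set
$$\alpha(X)=\sum_i(\card C_i-1)\geq k(X)\geq1 .$$
By (\ref{free}), the orbit of a singular point meets $\bigcup_iC_i$ exactly once.

\subsection{Bell numbers.}

We write $(t)_s=t(t-1)\cdots(t-s+1)$. For a polynomial $Q$ we set
$${\bf E}\,Q(t)=e^{-1}\sum_{t\geq0}\frac{Q(t)}{t!}.$$
Then ${\bf E}\,(t)_s=1$ for all $s$, and Dobi\'nski's formula gives ${\bf E}\,(t+1)^r={\bf E}\,t^{r+1}=B_{r+1}$.

\begin{lemme}\label{poisson}
If $s_1,\dots,s_k\geq1$ then ${\bf E}\prod_i(t)_{s_i}\geq2^{k-1}$.
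\end{lemme}

\begin{proof}
Take disjoint sets $S_i$ of cardinalities $s_i$. The product counts the maps from $\bigcup_iS_i$ to $\{1,\dots,t\}$ which are one-to-one on each $S_i$. It is therefore equal to $\sum_P(t)_{\card P}$, where $P$ runs over the partitions of $\bigcup_iS_i$ whose blocks meet each $S_i$ at most once. Applying ${\bf E}$ gives the number of these partitions. To obtain $2^{k-1}$ of them, pick one element in each $S_i$, split the picked elements into at most two blocks, and leave the others as singletons.
\end{proof}

\section{The module rank decreases along factor maps.}\label{rank}

\subsection{The module rank.}

Fix a field $\FF$ and set $\Lambda=\FF[z,z^{-1}]$. Let $M(X)$ be the space of locally constant functions $X\to\FF$. It is a $\Lambda$-module for $zf=f\circ T^{-1}$. In particular $z\one_U=\one_{TU}$.

\begin{defi}
The {\rm module rank} $\rk(X)$ is the dimension of the $\FF(z)$-vector space $V(X)=M(X)\otimes_\Lambda\FF(z)$. Equivalently, it is the supremum of the cardinalities of the $\Lambda$-independent families in $M(X)$.
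\end{defi}

A factor map $X\to Y$ embeds $M(Y)$ in $M(X)$, and hence $V(Y)$ in $V(X)$. Thus $\rk(Y)\leq\rk(X)$, and $\rk$ is invariant under isomorphism.

\begin{prop}\label{upper}
We have $\rk(X)\leq\liminf p_X(n)/n$. If the topological rank of $X$ is at most $K$ then $\rk(X)\leq K-1$.
\end{prop}

\begin{proof}
Let $f_1,\dots,f_r$ be $\Lambda$-independent, and suppose they depend only on $x_{[-m,m]}$. The $rn$ functions $z^jf_i$, $0\leq j<n$, are $\FF$-independent and depend on $n+2m$ consecutive coordinates. So $rn\leq p_X(n+2m)$, which gives the first claim.

Under the second hypothesis, the $f_i$ are constant on the atoms of some partition into $d\leq K$ towers. They then belong to the module generated by $\one_{U_1},\dots,\one_{U_d}$. These generators satisfy the non-trivial relation $\sum_i(z^{l_i}-1)\one_{U_i}=0$. Hence $r\leq d-1$.
\end{proof}

{\it Until the end of Section \ref{lr} we assume that $\rk(X)$ is finite.}

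\subsection{Asymptotic pairs give independent linear forms.}

Let $\LL=\FF((z))$ be the field of Laurent series and let $D(X)$ be the $\LL$-vector space of $\Lambda$-linear maps $M(X)\to\LL$. These maps are the same as the $\FF(z)$-linear maps $V(X)\to\LL$. Hence $D(X)$ has dimension $\rk(X)$, and for each factor map $\pi:X\to Y$ the restriction $\pi_*:D(X)\to D(Y)$ is onto.

For $x\sim x'$ we define $\delta_{x,x'}\in D(X)$ by
$$\delta_{x,x'}(f)=\sum_{n\in\ZZ}\bigl(f(T^nx)-f(T^nx')\bigr)z^n .$$
This is a Laurent series because the coefficients vanish for all sufficiently negative $n$. The form $\delta_{x,x'}$ is non-zero if $x\neq x'$, and
$$\delta_{x,x'}+\delta_{x',x''}=\delta_{x,x''},\qquad\delta_{Tx,Tx'}=z^{-1}\delta_{x,x'},\qquad\pi_*\delta_{x,x'}=\delta_{\pi x,\pi x'} .$$
Let $E(X)$ be the subspace of $D(X)$ spanned by these forms.

\begin{prop}\label{indep}
The space $E(X)$ has dimension $\alpha(X)$. In particular $\alpha(X)\leq\rk(X)$.
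\end{prop}

\begin{proof}
Let $S_1,\dots,S_k$ be non-empty finite subsets of classes lying in distinct orbits. We will find $\sum_i(\card S_i-1)$ independent forms in $E(X)$. This shows that $\dim E(X)\geq\alpha(X)$, so that $\alpha(X)$ is finite. The reverse inequality follows from the first two identities above.

Order each $S_i$. If $x\in S_i$ is not the first element, let $n(x)$ be the largest $n$ such that $x$ agrees on $(-\infty,n)$ with an earlier element of $S_i$. Let $x^*$ be such an element. By maximality,
\begin{equation}\label{earlier}
\hbox{no earlier element of $S_i$ agrees with $x$ on $(-\infty,n(x)]$.}
\end{equation}
Set $u_x=T^{n(x)}x$ and $u_x^*=T^{n(x)}x^*$. Choose $N$ such that, among these finitely many points, any two which agree on $[-N,0]$ agree on $(-\infty,0]$. Let $f_x$ be the indicator function of the set of points which agree with $u_x$ on $[-N,0]$.

The points $u_x$ and $u_x^*$ have the same negative coordinates. So $\delta_{u_x,u_x^*}(f_y)$ belongs to $\FF[[z]]$ and has constant term $f_y(u_x)-f_y(u_x^*)$. This term is $1$ if $y=x$. Suppose that it is non-zero. Then $u_y$ agrees on $(-\infty,0]$ with $u_x$ or $u_x^*$. So $x$ and $y$ lie in the same $S_i$, and $n(x)=n(y)$ by (\ref{free}). Thus $y$ agrees on $(-\infty,n(y)]$ with $x$ or $x^*$. By (\ref{earlier}), $y$ does not come after $x$.

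Modulo $z$, the matrix $(\delta_{u_x,u_x^*}(f_y))_{x,y}$ is therefore triangular with diagonal entries $1$. Its determinant is non-zero, so the forms $\delta_{u_x,u_x^*}$ are independent.
\end{proof}

We set $h(X)=\rk(X)-\alpha(X)=\dim D(X)/E(X)$. A factor of $X$ may have asymptotic pairs which do not come from those of $X$. The next lemma shows that $h(X)$ limits their number.

Let $\pi:X\to Y$ be in $\F(X)$ and let $C_1,\dots,C_{k(Y)}$ be the representatives for $Y$. Define a graph $\Gamma_\pi$ with vertex set $\bigcup_iC_i$ by joining two distinct vertices $y,y'$ when $y=\pi x$ and $y'=\pi x'$ for some $x\sim x'$. Each edge lies inside one of the $C_i$. We denote by $k(Y)+\nu(\pi)$ the number of connected components of $\Gamma_\pi$, so that $\nu(\pi)\geq0$.

\begin{lemme}\label{budget}
We have $h(Y)+\nu(\pi)\leq h(X)$.
\end{lemme}

\begin{proof}
The space $\pi_*E(X)$ is spanned by the forms $\delta_{y,y'}$ attached to the edges of $\Gamma_\pi$, and the edges of a spanning forest are enough. The graph has $\alpha(Y)+k(Y)$ vertices, so this forest has $\alpha(Y)-\nu(\pi)$ edges. Since $D(X)/E(X)$ maps onto $D(Y)/\pi_*E(X)$, we get $h(X)\geq\rk(Y)-\alpha(Y)+\nu(\pi)$.
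\end{proof}

\subsection{Coverings.}

We call $\pi\in\F(X)$ a {\it covering} if it is one-to-one on each class. The proof of the next lemma is the usual one for closing maps.

\begin{lemme}\label{cover}
Let $\pi:X\to Y$ be a covering. Its fibres all have the same finite cardinality $d$, and $\pi^{-1}(y)$ depends continuously on $y$. The preimage of a class $C$ is the union of $d$ classes. These lie in distinct orbits, and each is mapped bijectively onto $C$.
\end{lemme}

\begin{proof}
By compactness there is an $N$ such that $\pi x=\pi x'$ and $x_{[-N,0)}=x'_{[-N,0)}$ imply $x_0=x_0'$. So two distinct points of a fibre differ on every interval of length $N$ lying far enough to the left. It follows that fibres have at most $p_X(N)$ points. Let $d$ be their largest cardinality.

Call a tuple {\it separated} if any two of its entries differ on every interval of length $N$. The separated $d$-tuples contained in a fibre form a closed invariant set. This set is non-empty, since it contains the limit points of the backward orbit of a fibre with $d$ points. By minimality it projects onto $Y$. Hence each fibre is a separated $d$-tuple. A limit of fibres is a separated $d$-tuple inside a fibre, so it is that whole fibre. This proves continuity.

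The set of words $\{x_{[0,N]}\,;\,\pi x=y\}$ is thus a locally constant function of $y$. Let $y\sim y'$ and $\pi x=y$. For each sufficiently negative $n$, some point of $\pi^{-1}(y')$ agrees with $x$ on $[n,n+N]$. The points obtained for $n$ and $n-1$ agree on an interval of length $N$, so they are equal. Hence $x$ is asymptotic to a point of $\pi^{-1}(y')$. Each class of $X$ is therefore mapped bijectively onto a class of $Y$, and there are $d$ classes above $C$. They lie in distinct orbits by (\ref{free}).
\end{proof}

\begin{prop}\label{strict}
If $\pi:X\to Y$ belongs to $\F(X)$ and is not one-to-one, then $\rk(Y)<\rk(X)$.
\end{prop}

\begin{proof}
It suffices to show that the onto map $\pi_*$ has a non-zero kernel. If $\pi$ identifies two distinct asymptotic points $x,x'$, the kernel contains $\delta_{x,x'}$. Otherwise $\pi$ is a covering with $d\geq2$, and Lemma \ref{cover} gives $\alpha(X)=d\,\alpha(Y)>\alpha(Y)$. By Proposition \ref{indep}, the map $\pi_*:E(X)\to E(Y)$ cannot be one-to-one.
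\end{proof}

\begin{lemme}\label{countcover}
The set $\F(X)$ contains at most $2^{k(X)-1}$ coverings, the identity included.
\end{lemme}

\begin{proof}
Fix a singular class $C$ of $X$. To a covering $\pi$ we associate the set $S(\pi)$ of the orbits of the classes contained in $\pi^{-1}(\pi C)$. By Lemma \ref{cover}, it consists of $d$ orbits of singular classes, where $d$ is the cardinality of the fibres. It contains the orbit of $C$. So there are at most $2^{k(X)-1}$ possible sets, and we show that $S(\pi)$ determines $\pi$.

Suppose that $S(\pi_1)=S(\pi_2)$. The two coverings then have the same $d$. Let $x\in C$ and let $x'$ be in the $\pi_1$-fibre of $x$. Since the orbit of the class of $x'$ belongs to $S(\pi_2)$, we have $\pi_2x\sim T^m\pi_2x'$ for some $m$. A limit point $(u,u')$ of $(T^{-n}x,T^{-n}x')$ satisfies $\pi_1u=\pi_1u'$ and $\pi_2u=T^m\pi_2u'$. Lemma \ref{durand} gives $m=0$.

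Thus $\pi_2$ sends the whole $\pi_1$-fibre of $x$ into one class. A limit point of the backward orbit of this fibre is a $\pi_1$-fibre on which $\pi_2$ is constant. It has $d$ points, so it is also a $\pi_2$-fibre. The set of points whose two fibres coincide is therefore non-empty. It is closed and invariant, so it is equal to $X$.
\end{proof}

\section{The number of factors is bounded by a Bell number.}\label{bell}

\subsection{Reduced factors.}

\begin{lemme}\label{quotient}
Let $P\subset X\times X$, and suppose that some element of $\F(X)$ identifies every pair in $P$. Among these elements there is a unique one, written $X\to X/P$, through which all the others factor.
\end{lemme}

\begin{proof}
Among them choose $\pi:X\to Y$ with $\rk(Y)$ maximal, and let $\pi'$ be any other. The map $(\pi,\pi')$ is a factor map onto a non-periodic subshift $Z$, and it identifies every pair in $P$. So $\rk(Z)\leq\rk(Y)$. By Proposition \ref{strict} the projection $Z\to Y$ is one-to-one, which means that $\pi'$ factors through $\pi$. Uniqueness is clear.
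\end{proof}

To each $\pi:X\to Y$ in $\F(X)$ we attach a chain of factors. Set $X_0=X$ and $\pi_0=\pi$. Given $\pi_i:X_i\to Y$, let $P_i$ be the set of pairs of distinct asymptotic points of $X_i$ identified by $\pi_i$. If $P_i$ is empty, we stop. Otherwise we set $X_{i+1}=X_i/P_i$ and we write $\pi_i=\pi_{i+1}\rho_i$, where $\rho_i:X_i\to X_{i+1}$ is the quotient map. The ranks decrease strictly, so we obtain a finite chain
\begin{equation}\label{chain}
X=X_0\xrightarrow{\ \rho_0\ }X_1\xrightarrow{\ \rho_1\ }\cdots\xrightarrow{\ \rho_{m-1}\ }X_m\xrightarrow{\ \pi_m\ }Y
\end{equation}
in which $\pi_m$ is a covering. We say that $\pi$ is {\it reduced} if $\pi_m$ is an isomorphism. We denote by $\R(X)\subset\F(X)$ the set of reduced factors.

Since $\pi_m$ is one-to-one on each class, an asymptotic pair of $X_i$ is identified in $X_m$ if and only if it is identified in $Y$. So $X\to X_m$ has the same chain as $\pi$, and it is reduced. Every element of $\F(X)$ is thus a reduced factor followed by a covering. Lemma \ref{countcover} gives
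\begin{equation}\label{sum}
\card\F(X)\leq\sum_{Y\in\R(X)}2^{k(Y)-1}.
\end{equation}

\subsection{Colourings.}

Fix an integer $q\geq1$. A {\it colouring} of $X$ is a function $c$ from the set of asymptotic pairs to $\ZZ/q\ZZ$ such that
$$c(Tx,Tx')=c(x,x')\quad\hbox{and}\quad c(x,x')+c(x',x'')=c(x,x'').$$
By (\ref{free}), this amounts to choosing, on each representative $C_i$, a map to $\ZZ/q\ZZ$ up to an additive constant. The colourings thus form a group of order $q^{\alpha(X)}$. A colouring is {\it proper} if $c(x,x')\neq0$ whenever $x\neq x'$. The number of proper colourings is
$$\chi_X(q)=\prod_i(q-1)_{\card C_i-1}.$$

For $\pi:X\to Y$ in $\F(X)$ and a colouring $c$ of $Y$, set $\pi^*c(x,x')=c(\pi x,\pi x')$. Then $\pi^*$ is a group homomorphism. Its kernel consists of the colourings which are constant on the components of $\Gamma_\pi$, so it has order $q^{\nu(\pi)}$.

\begin{prop}\label{colour}
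For every $q\geq1$ we have $\sum_{Y\in\R(X)}\chi_Y(q)\leq q^{\rk(X)}-1$.
\end{prop}

\begin{proof}
For a colouring $c$ of $X$, let $N(X,c)$ be the number of pairs $(\pi,c')$ such that $\pi:X\to Y$ is reduced, $c'$ is a proper colouring of $Y$ and $\pi^*c'=c$. We claim that
$$N(X,c)\leq q^{h(X)}\qquad\hbox{and}\qquad N(X,0)\leq q^{h(X)}-1 .$$
The proposition follows by summing over the $q^{\alpha(X)}$ colourings of $X$.

We prove the claim by induction on $\rk(X)$, and we may assume $N(X,c)>0$. Let $P$ be the set of pairs of distinct asymptotic points on which $c$ vanishes. If $(\pi,c')$ is counted by $N(X,c)$ then, $c'$ being proper, $P$ is exactly the set $P_0$ attached to $\pi$.

If $P$ is empty, such a $\pi$ is a reduced covering, so it is the identity and $c'=c$. Hence $N(X,c)=1$. In this case $c\neq0$, because $X$ has a singular class.

Otherwise, all the counted maps $\pi$ have the same first step $\rho:X\to X_1=X/P$, and $\rk(X_1)<\rk(X)$. Write $\pi=\pi_1\rho$. Then $\pi_1\in\R(X_1)$, and the colouring $c_1=\pi_1^*c'$ satisfies $\rho^*c_1=c$. This equation has at most $q^{\nu(\rho)}$ solutions $c_1$. By induction and Lemma \ref{budget},
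$$N(X,c)\leq\sum_{\rho^*c_1=c}N(X_1,c_1)\leq q^{\nu(\rho)}q^{h(X_1)}\leq q^{h(X)} .$$
When $c=0$, one of the solutions is $c_1=0$. Its term is at most $q^{h(X_1)}-1$, and the second bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{general}.}

Let $r=\rk(X)$. Lemma \ref{poisson} gives $2^{k(Y)-1}\leq{\bf E}\,\chi_Y(t+1)$ for each $Y\in\R(X)$. We use (\ref{sum}), and then Proposition \ref{colour} with $q=t+1$ for every $t\geq0$. All the terms being non-negative, we obtain
$$\card\F(X)\leq{\bf E}\sum_{Y\in\R(X)}\chi_Y(t+1)\leq{\bf E}\bigl((t+1)^r-1\bigr)=B_{r+1}-1 .$$
\hfill$\Box$

\medskip

Under either hypothesis of Theorem \ref{main}, Proposition \ref{upper} gives $\rk(X)\leq K-1$. This proves the upper bound in that theorem. Propositions \ref{indep} and \ref{strict} also yield the following.

\begin{coro}\label{coro}
Under either hypothesis of Theorem \ref{main} we have $\alpha(X)\leq K-1$. A chain of non-injective factor maps between non-periodic subshifts, starting at $X$, consists of at most $K-2$ maps.
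\end{coro}

For topological rank $K$, the first statement was known when $K=2$ \cite{DDMP2}, and a bound $O(K^7)$ was given in \cite{EM}. For $K=2$, the second statement says that every factor map onto a non-periodic subshift is an isomorphism. Gao and Ziegler \cite{GZ} proved a result of this type for rank-one subshifts.

\section{LR subshifts have at most exponentially many factors.}\label{lr}

In this section $X$ is LR with constant $K$. By (\ref{freq}) and Proposition \ref{upper}, we have $\rk(X)\leq K$. To improve on the resulting bound $B_{K+1}-1$, we show that large classes are costly in entropy.

\subsection{An entropy inequality.}

Let $\pi:X\to Y$ be in $\F(X)$, with representatives $C_1,\dots,C_{k(Y)}$ for $Y$. Set $m(y)=\card\pi^{-1}(y)$ and $m(C_i)=\sum_{y\in C_i}m(y)$.

\begin{lemme}\label{entropy}
We have
$$S:=\sum_i\sum_{y\in C_i}m(y)\log\frac{m(C_i)}{m(y)}\leq K .$$
\end{lemme}

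\begin{proof}
Let $R$ be a radius of $\pi$, let $\mu$ be an invariant probability measure on $X$, and let $\mu'$ be its image on $Y$. Let $H_n$ be the $\mu'$-entropy of the partition of $Y$ by the words of length $n$. By (\ref{freq}), $H_n\leq\log(K(n+2R))$.

For a non-negative vector $(p_v)$, set $\Phi((p_v))=\sum_vp_v\log\bigl((\sum_{v'}p_{v'})/p_v\bigr)$. This function is non-negative and homogeneous of degree $1$. It is non-decreasing in each variable, since its partial derivatives are $\log\bigl((\sum_{v'}p_{v'})/p_v\bigr)$. We have
\begin{equation}\label{cond}
H_{n+l}-H_n=\sum_{|w|=n}\Phi\Bigl(\bigl(\mu'([w.v])\bigr)_{|v|=l}\Bigr).
\end{equation}

Choose $l_0$ such that, for each $i$:
\begin{itemize}
\item the points of $C_i$ agree on $(-\infty,-l_0)$ and differ pairwise on $[-l_0,l_0)$;
\item the points of $\pi^{-1}(C_i)$ differ pairwise on $[-l_0,l_0)$.
\end{itemize}
Fix $l>2l_0$. For $l_0\leq j<l-l_0$, the points of $T^{-j}C_i$ have the same negative coordinates and differ pairwise on $[0,l)$. Let $w_{i,j}$ be their common word on $[-n,0)$. The classes $T^{-j}C_i$ are distinct, so the words $w_{i,j}$ are distinct for all large $n$.

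Let $y\in C_i$ and let $v$ be the word of $T^{-j}y$ on $[0,l)$. The preimage of $[w_{i,j}.v]$ contains the cylinders defined on $[-n-R,l+R)$ by the points $T^{-j}x$, $x\in\pi^{-1}(y)$. These $m(y)$ cylinders are disjoint. By (\ref{freq}),
$$\mu'([w_{i,j}.v])\geq\frac{m(y)}{K(n+l+2R)} .$$
Keeping only the words $w_{i,j}$ in (\ref{cond}) and using the properties of $\Phi$, we get for all large $n$
$$H_{n+l}-H_n\geq\frac{(l-2l_0)S}{K(n+l+2R)} .$$

Now sum over the large $n$ up to $N$. The left-hand side gives at most $lH_{N+l}\leq l\log N+O(1)$. The right-hand side gives $(l-2l_0)(S/K)\log N+O(1)$. Hence $(l-2l_0)S\leq lK$, and we let $l$ tend to infinity.
\end{proof}

Number the points of each $C_i$ as $1,2,\dots$ in non-increasing order of $m(y)$, and call the number $\lambda(y)$ the {\it label} of $y$. Then $\lambda(y)\leq m(C_i)/m(y)$. Extend $\lambda$ to be constant on orbits, and equal to $1$ on non-singular points. Two asymptotic points of $Y$ are equal if and only if they have the same label. Exactly $m(y)$ orbits of $X$ lie above the orbit of $y$. So Lemma \ref{entropy} implies that
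\begin{equation}\label{product}
\prod_j\lambda(\pi x_j)\leq e^K\quad\hbox{whenever the points $x_j\in X$ lie in distinct orbits.}
\end{equation}

\subsection{Proof of the upper bound in Theorem \ref{mainlr}.}

We encode each reduced factor $\pi$ by a list of positive integers, following its chain (\ref{chain}). We fix once and for all an order on the orbits of singular points of each factor of $X$. At stage $i$, we call {\it new} the orbits of singular points of $X_i$ which are not images of orbits that were new at an earlier stage. For each new orbit, in order, we write down its value under $\lambda\circ\pi_i$.

{\it The list determines $\pi$.} Suppose that we have recovered the chain up to $X_i$. We then know which orbits were new at stages $0,\dots,i$, so the list gives $\lambda\circ\pi_i$ on all singular points of $X_i$. The set $P_i$ consists of the pairs of distinct asymptotic points with equal values. If it is empty the chain has ended, and otherwise $X_{i+1}=X_i/P_i$. The list still determines $\pi$ if we append $1$'s to it.

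{\it The list has at most $2K$ terms.} Stage $0$ contributes $\alpha(X)+k(X)\leq2\alpha(X)$ terms. A new orbit of $X_{i+1}$ is not the image of an orbit of singular points of $X_i$. So it corresponds to an isolated vertex of $\Gamma_{\rho_i}$. A singular class which splits into $c$ components contains at most $2(c-1)$ isolated vertices. Hence stage $i+1$ contributes at most $2\nu(\rho_i)$ terms, and $\nu(\rho_i)\leq h(X_i)-h(X_{i+1})$ by Lemma \ref{budget}. The total is at most $2\alpha(X)+2h(X)=2\rk(X)\leq2K$.

{\it The product of the terms is at most $e^K$.} Lift each new orbit to an orbit of $X$. By the definition of new orbits, these lifts are distinct, so (\ref{product}) applies.

Complete each list to length $2K$ with $1$'s. The number of possible lists is at most
$$\sum_{\lambda_1,\dots,\lambda_{2K}\geq1}\Bigl(\frac{e^K}{\lambda_1\cdots\lambda_{2K}}\Bigr)^2=e^{2K}\zeta(2)^{2K}.$$
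Finally $k(Y)\leq\rk(Y)\leq K$ for every factor $Y$. So (\ref{sum}) gives
$$\card\F(X)\leq\bigl(2e^2\zeta(2)^2\bigr)^K<40^K .$$
\hfill$\Box$

\section{Examples.}\label{examples}

The following lemma lets us pass from factor maps to isomorphism classes.

\begin{lemme}\label{rigid}
Let $x\in X$ and let $Y$ be a subshift. At most $k(Y)$ elements $\pi$ of $\F(X)$ have a target isomorphic to $Y$ and send $x$ to a singular point.
\end{lemme}

\begin{proof}
We may suppose that all the targets are equal to $Y$. If the classes of $\pi x$ and $\pi'x$ lie in the same orbit, then $\pi x\sim T^m\pi'x$ for some $m$. The maps $\pi$ and $T^m\pi'$ agree at a limit point of $(T^{-n}x)$, and hence everywhere by minimality. So $\pi$ and $\pi'$ identify the same pairs.
\end{proof}

\subsection{The Bell bound is attained.}

Let $K\geq2$, $A=\{1,\dots,K\}$ and $u=12\cdots K$. Let $X$ be generated by the primitive substitution
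$$\sigma(a)=1\,2\cdots K\ a\ 2\,3\cdots K\qquad(a\in A),$$
of length $L=2K$. By induction, $\sigma^n(a)=v_n\,a\,w_n$ with $v_n,w_n$ independent of $a$. Moreover $v_n$ is a proper suffix of $v_{n+1}$ and $w_n$ is a proper prefix of $w_{n+1}$. In the limit we obtain points $x^a\in X$, $a\in A$, which agree outside the coordinate $0$ and satisfy $x^a_0=a$. So $X$ is non-periodic, and its topological rank is at most $K$.

Up to a shift, each point of $X$ is obtained from $\cdots uuu\cdots$ by replacing every second occurrence of $1$ with the successive letters of a point of $X$. An interval of length $Ln$ contains exactly $n$ of the replaced positions, so $p_X(Ln)\leq Lp_X(n)$. For $n=1$, at most $K$ words arise when the replacing letter is $1$, and at most $(K-1)L$ arise otherwise. Hence $p_X(L)\leq(K-\frac12)L$, and $p_X(L^j)\leq(K-\frac12)L^j$ for all $j\geq1$. Both hypotheses of Theorem \ref{main} are satisfied.

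Let $P$ be a partition of $A$ into at least two blocks, and let $\pi_P:X\to Y_P$ replace each letter with its block. It identifies $x^a$ and $x^b$ exactly when $a$ and $b$ lie in the same block. So $\pi_P(x^1)$ is singular and $Y_P$ is non-periodic. The maps $\pi_P$ are therefore $B_K-1$ distinct elements of $\F(X)$.

It remains to see that their targets are not isomorphic. The class of $x^1$ has at least $K$ points, and $\alpha(X)\leq\rk(X)\leq K-1$. So $k(X)=1$ and $h(X)=0$. Lemma \ref{budget} gives $\nu(\pi_P)=0$. Hence each representative class of $Y_P$ contains an edge of $\Gamma_{\pi_P}$, and thus the image of a singular class of $X$. It follows that $k(Y_P)=1$. By Lemma \ref{rigid} with $x=x^1$, the subshifts $Y_P$ are pairwise non-isomorphic. This completes the proof of Theorem \ref{main}.

\medskip

Merging two blocks at a time produces a chain of $K-2$ non-injective factor maps, so both bounds in Corollary \ref{coro} are optimal. In particular, the bound $\log_2K$ for such chains stated in the arXiv version of \cite{Es} does not hold for $K\geq5$. No result of \cite{Es} is used in our proofs.

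\subsection{LR subshifts with exponentially many factors.}\label{lrexample}

Let $v$ be the valuation on the ring $\ZZ_2$ of $2$-adic integers. For $\theta\neq0$ set $g(\theta)=v(\theta)\bmod2$. If $2^J$ does not divide $\theta$, then $g(\theta)$ depends only on $\theta\bmod2^J$. Let $q$ be odd, and let $X$ be generated by the sequence
$$x_m=\bigl(g(qm),g(qm+1),\dots,g(qm+q-1)\bigr),\qquad m\geq1 .$$

The word $x_{[m,m+n)}$ is given by the values of $g$ on $[qm,qm+qn)$. Let $qn\leq2^J<2qn$. This interval contains at most one multiple $2^Jc$ of $2^J$. Replacing $m$ with $m+2^Jj$ changes only the value at that position, which becomes $g(2^J(c+qj))$. The conditions $c+qj\equiv1$ and $c+qj\equiv2\pmod4$ produce the two possible values, and each holds for one residue of $j$ modulo $4$. So every word of length $n$ occurs along an arithmetic progression of difference $2^{J+2}<8qn$. Hence $X$ is LR with constant $8q$.

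Fix $0\leq i<q$ and choose integers $m_j\to\infty$ with $v(qm_j+i)=j$. For each integer $s\neq0$ we have $g(qm_j+i+s)=g(s)$ for large $j$, while $g(qm_j+i)=j\bmod2$. Taking limits along even and odd $j$ gives two points $y^i,\bar y^i$ of $X$ which differ only in component $i$ of coordinate $0$.

For $0\in I\subset\{0,\dots,q-1\}$, let $\pi_I$ keep the components indexed by $I$. It identifies $y^i$ and $\bar y^i$ exactly when $i\notin I$. We obtain $2^{q-1}$ distinct elements of $\F(X)$, all sending $y^0$ to a singular point. Each target $Y$ satisfies $k(Y)\leq\rk(X)\leq8q$. By Lemma \ref{rigid}, the targets fall into at least $2^{q-1}/(8q)$ isomorphism classes.

Given $K\geq8$, take for $q$ the largest odd integer at most $K/8$. Then $q>K/8-2$, and there are at least $2^{K/8}/(8K)$ classes. This completes the proof of Theorem \ref{mainlr}.

\subsection{Finite module rank does not imply finite topological rank.}

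\begin{prop}
There is a minimal subshift of infinite topological rank whose module rank over $\ZZ/2\ZZ$ is $1$.
\end{prop}

\begin{proof}
For $n\geq1$ let $A_n=\{0,\dots,n\}$. For $1\leq a\leq n$ and $b\in A_{n+1}$, let $w_{a,b}$ be the word with positions $0,\dots,2n+1$ which carries the letter $a$ at the following positions and $0$ elsewhere:
$$\hbox{none if }b=0;\qquad0,\,2a\ \hbox{ if }b=a;\qquad0,\,a,\,b,\,a+b\ \hbox{ otherwise.}$$
Define a morphism $\sigma_n:A_{n+1}\to A_n^*$ of constant length by
$$\sigma_n(b)=1^5\,0\,1\,2\cdots n\,0\,w_{1,b}\,0\,w_{2,b}\,0\cdots w_{n,b}\,0 .$$
Let $X\subset A_1^{\ZZ}$ be the subshift whose words are the subwords of the words $\sigma_1\cdots\sigma_{n-1}(a)$, $a\in A_n$. Each $\sigma_n(b)$ contains every letter of $A_n$, so $X$ is minimal.

The words $\sigma_n(b)$ are distinct, and in any concatenation of them the word $1^5$ marks exactly their beginnings. So each point of $X$ decomposes uniquely into words $\sigma_1\cdots\sigma_{n-1}(a)$, of common length $L_n$. This gives partitions into towers of height $L_n$ indexed by $A_n$, and shows that $X$ is non-periodic. These partitions form a Kakutani--Rohlin sequence, because all the $\sigma_n(b)$ begin with $1$ and end with $0$.

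Let $e_{n,a}$ be the image in $V(X)$ of the indicator function of the base of tower $a$. Set $Z=z^{L_n}$. We have $\sum_ae_{n,a}=0$, since this sum is annihilated by $Z-1$. For $a\geq1$, let $s_a$ be the position of $w_{a,b}$ in $\sigma_n(b)$. The occurrences of $a$ outside $w_{a,b}$ do not depend on $b$, so they contribute to $e_{n,a}$ a multiple of $\sum_be_{n+1,b}=0$. Therefore
$$e_{n,a}=Z^{s_a}\sum_{b=1}^{n+1}\bigl((1+Z^a)(1+Z^b)-2Z^a\one_{a=b}\bigr)e_{n+1,b}.$$
In characteristic $2$, all the $e_{n,a}$ are thus multiples of $\sum_{b\geq1}(1+Z^b)e_{n+1,b}$. Any finite subset of $V(X)$ lies in their span for some $n$. Hence $\rk(X)\leq1$, with equality by Proposition \ref{indep}.

Now let $m_{a,b}$ be the number of occurrences of $a$ in $\sigma_n(b)$. Suppose that $\sum_ac_am_{a,b}=0$ for all $b$, with $c_a\in\ZZ$. Subtract the equation for $b=0$ and use that all columns have the same sum. This gives
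$$\sum_{a=1}^n(c_a-c_0)(4-2\cdot\one_{a=b})=0\qquad(1\leq b\leq n+1).$$
Comparing each $b\leq n$ with $b=n+1$, we find that all the $c_a$ are equal, and then that they vanish. The incidence maps $\ZZ^{A_n}\to\ZZ^{A_{n+1}}$ are therefore one-to-one. So the dimension group has infinite rank, and the topological rank is infinite.
\end{proof}

\subsection{No superlinear bound on the complexity implies finiteness.}

\begin{prop}
Let $\omega(n)\to\infty$. There is a minimal subshift $X$, with $p_X(n)\leq n\omega(n)$ for all large $n$, which has infinitely many non-periodic subshift factors up to isomorphism.
\end{prop}

\begin{proof}
We keep $v$ and $g$ from Subsection \ref{lrexample}. Choose $N_1<N_2<\cdots$ such that $\omega(n)\geq2^{j+3}$ for all $n>2^{N_j}$. Choose $\theta_j\in\ZZ_2$ with $v(\theta_j)=N_j$, such that $0,\theta_1,\theta_2,\dots$ are distinct modulo $\ZZ$. For $1\leq m\leq\infty$ set
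$$f_m(\theta)=\begin{cases}g(\theta-\theta_j)&\hbox{if $v(\theta)=N_j$ for some $j\leq m$,}\\0&\hbox{otherwise,}\end{cases}$$
where $\theta$ is different from the $\theta_j$, $j\leq m$. Both $g$ and $f_m$ are constant on a $2$-adic neighbourhood of each positive integer. So the sequence $(g(n),f_m(n))_{n\geq1}$ is uniformly recurrent. It generates a minimal subshift $Y_m$, which is non-periodic because of its first component. We take $X=Y_\infty$.

Let $n\leq2^J<2n$, and let $j$ be the number of indices $i\leq m$ with $N_i<J$. A word of length $n$ is determined by three pieces of data:
\begin{itemize}
\item its position modulo $2^J$;
\item its letter at the multiple of $2^J$ it covers, if any;
\item for each $i\leq j$, the value of $f_m$ at the position congruent to $\theta_i$ modulo $2^J$ it covers, if any.
\end{itemize}
Hence $p_{Y_m}(n)\leq2^J\cdot4\cdot2^j<2^{j+3}n$. This gives $p_X(n)\leq n\omega(n)$ for large $n$. It also gives $\rk(Y_m)<\infty$ for finite $m$.

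The function $g$ is $0$ on odd integers and $1$ on integers congruent to $2$ modulo $4$, and $g(2n)=1-g(n)$. By induction on $N$, the residue of $n$ modulo $2^N$ can be read from a bounded number of values $g(n),g(n+1),\dots$. So for $m<m'\leq\infty$, replacing $f_{m'}$ with $f_m$ defines a factor map $Y_{m'}\to Y_m$.

Finally, choose positive integers $n_j$ with $v(n_j-\theta_{m+1})=j$. The shifts by $n_j$ of the sequence generating $Y_m$ converge, because $g$ and $f_m$ are continuous at each point of $\theta_{m+1}+\ZZ$. On the other hand $f_{m+1}(n_j)=j\bmod2$ for large $j$. So $Y_{m+1}\to Y_m$ is not one-to-one. By Proposition \ref{strict} the ranks of the $Y_m$ increase strictly, and these factors of $X$ are pairwise non-isomorphic.
\end{proof}

\end{document}
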